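# A short proof of Yang's theorem on synchrosqueezing in Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang bounded the probability that the synchrosqueezed wave packet transform recovers local frequencies from a signal in Gaussian noise, for windows that need not be band-limited. We give a short, self-contained proof that works in every dimension and gives better probability bounds. The frequency estimate follows from one identity, the boundedness of the signal, and one variance. We also make explicit three provisos missing from the printed statements, and show by counterexamples that they cannot be dropped.

## 1. The theorem and its history

### 1.1 Setting

Fix $n\ge1$, $s\in(\frac12,1)$ and $\epsilon\in(0,1)$. Write $\hat u(\xi)=\int u(x)e^{-2\pi i x\cdot\xi}\,dx$ and $\langle g,u\rangle=\int g\bar u$.

**Signal.** Let $f=\sum_{k=1}^K f_k$, where $f_k=\alpha_k e^{2\pi iN_k\phi_k}$, $N_k\ge N$, and the smooth functions $\alpha_k,\phi_k$ on $\mathbb R^n$ satisfy
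$$
M^{-1}\le\alpha_k\le M,\qquad M^{-1}\le|\nabla\phi_k|\le M,\qquad |\nabla\alpha_k|\le M,\qquad|\nabla^2\phi_k|\le M .
$$
For $a,b\in\mathbb R^n$ with $|a|\ge1$ (the range on which the transform is defined [7]), put
$$
\lambda=|a|^s,\qquad \theta=\lambda^{-n/2},\qquad \omega_k=N_k\nabla\phi_k(b),\qquad u_k=(\omega_k-a)/\lambda .
$$
The separation hypothesis is that the bands $Z_k=\{(a,b):|u_k|\le1\}$ are disjoint. Throughout,
$$
N\ge N_0:=C_0\max\{\epsilon^{-1/(2s-1)},\ \epsilon^{-1/(1-s)}\},\tag{1}
$$
where $C_0\ge1$ is a sufficiently large constant.

**Window.** Let $w\in C^1(\mathbb R^n)$ be nonzero and satisfy, for some $m\ge n+1$ and $A<\infty$,
$$
|\hat w(\xi)|\le\epsilon(1+|\xi|)^{-m}\quad(|\xi|>1),\qquad \int\big((1+|y|^2)|w|+|\nabla w|\big)\,dy\le A .\tag{2}
$$
The first condition is the decay condition in Yang's "type $(\epsilon,m)$". The second spells out the spatial decay left implicit in [1]. It holds for compactly supported windows and for Schwartz windows; see also Remark 4.

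For any scalar or vector window $h$, set
$$
h_{ab}(x)=\lambda^{n/2}h(\lambda(x-b))\,e^{2\pi i a\cdot(x-b)} .
$$

**Noise.** Let $\eta$ be a centered stationary generalized Gaussian field with bounded spectral density $D$. Thus the variables $\langle\eta,u\rangle$, $u\in L^2$, are jointly Gaussian, and $\mathbb E|\langle\eta,u\rangle|^2=\int|\hat u|^2D$. A change of variables gives
$$
\mathbb E|\langle\eta,h_{ab}\rangle|^2=\int|\hat h(\xi)|^2D(a+\lambda\xi)\,d\xi .\tag{3}
$$
White noise of variance $\kappa$ has $D\equiv\kappa$. For it, $\mathbb E\langle\eta,u\rangle^2$ equals $\kappa\int\bar u^2$ if the noise is real, and $0$ if it is circular complex.

**Estimator.** For $g=f+\eta$ define
$$
W_g=\langle g,w_{ab}\rangle,\qquad v_g=\frac{\nabla_bW_g}{2\pi iW_g},\qquad \Delta_k=\frac{|v_g-\omega_k|}{|\omega_k|},
$$
where $\nabla_bW_g=\langle g,\nabla_bw_{ab}\rangle$. Given $\epsilon_1>0$ and $p\in(0,\frac12]$, the threshold is
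$$
\delta=\sqrt\epsilon+\epsilon_1^{1/2-p}.
$$

### 1.2 Yang's theorem

For $q>0$, abbreviate $\Gamma_\beta=1-\exp(-cN_k^{\beta}\epsilon_1^{-q})$, where $c>0$ is a constant. Constants may depend on $n,s,M,K,m$ and on norms of $w$.

**Theorem Y** ([1, Theorem 2.6]). *Let $n=1$ and $m\ge\frac2{1-s}+4$, and let $\eta$ be white noise of variance $\epsilon_1^{1+q}$. Then* (i) *the $Z_k$ are disjoint, and for each fixed $(a,b)$ the following implications hold with at least the stated probability.*

| | Implication | Probability |
|---|---|---|
| (ii) | $\lvert W_g\rvert\ge\theta\delta\Rightarrow(a,b)\in\bigcup Z_k$ | $\Gamma_{-s}-O(\epsilon N_k^{-m(1-s)})$ |
| (iii) | $\lvert W_g\rvert\ge\delta\Rightarrow(a,b)\in\bigcup Z_k$ | $1-\exp(-\epsilon_1^{-q}\lVert w\rVert_2^{-2})-O(\epsilon N_k^{-m(1-s)})$ |
| (iv) | on $Z_k$: $\lvert W_g\rvert\ge\theta\delta\Rightarrow\Delta_k\lesssim\sqrt\epsilon+\epsilon_1^p$ | $\Gamma_{2-3s}\Gamma_{-2-s}-O(\epsilon N_k^{2-(m-4)(1-s)})$ |
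| (v) | on $Z_k$: $\lvert W_g\rvert\ge\delta\Rightarrow\Delta_k\lesssim N_k^{-ns/2}(\sqrt\epsilon+\epsilon_1^p)$ | $\Gamma_{2-2s}\Gamma_{-2}-O(\epsilon N_k^{2-(m-4)(1-s)})$ |

Yang also states two extensions to colored noise with $\sup D\le1/\epsilon$. In both, $\epsilon_1$ is defined by
$$
\epsilon_1^{1+q}=M_a:=\sup_{|\xi|<1}D(a+\lambda\xi).
$$

- Theorem 2.7 of [1], for $n=1$, is the same table with main term $\Gamma_0$ in (iii).
- Theorem 2.8 of [1], for $n=2$, has main terms $\Gamma_{-2s}$, $\ \Gamma_0$, $\ \Gamma_{2-4s}\Gamma_{-4s}\Gamma_{-2-2s}$ and $\Gamma_{2-2s}\Gamma_{-2s}\Gamma_{-2}$, again with additive errors. Its conditions on $m$ and $N$ imply those above.

**Reading the statement.** Parts (ii) and (iii) have content only at points outside every band, so no index $k$ is attached to them. There $N_k$ stands for $|a|$, which is what the proof in [1] produces.

That proof also uses two smallness conditions without stating them. It uses $\epsilon_1^{1/2-p}\ge\sqrt{\epsilon_1}$, and it drops the constant in $|W_f|\lesssim\theta\epsilon$. We state them as follows.

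- **(H1)** In (ii) and (iii), $\epsilon_1\le1$.
- **(H2)** In (ii), $KM\sqrt\epsilon\le2^{m-1}$.

The colored extensions need one more condition, because $M_a$ ignores noise that enters through the tail of $\hat w$.

- **(H3)** $L_a:=\int_{|\xi|>1}(1+|\xi|)^2|\hat w(\xi)|^2D(a+\lambda\xi)\,d\xi\lesssim M_a$.

By (2), $L_a\lesssim\epsilon^2\sup D$. So (H3) is automatic for white noise, for $\hat w$ supported in the unit ball, and whenever $M_a\ge\epsilon$ and $\sup D\le 1/\epsilon$. Section 5 shows that the statements are false if any of (H1)–(H3) is omitted.

### 1.3 Previous work

The noiseless theory is due to Daubechies, Lu and Wu [3] for wavelets, and to Yang and Ying [6] and Yang [7] for wave packets. Thakur, Brevdo, Fučkar and Wu [4] treated white noise with band-limited wavelets by diagonalizing the joint density of $(W_\eta,\partial_bW_\eta)$. Chen, Cheng and Wu [5] allowed more general noise.

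For the short-time Fourier transform, Sourisseau, Wu and Zhou [8] later found the exact law of the Gaussian quotient, and Wu and Zhou [9] treated nonstationary noise. These works use other transforms and signal classes.

The only proof of Theorem Y that I know is Yang's. It is sketched in [1], which refers to the thesis [2] for details. As presented in [1], it has four layers:

1. a noiseless theorem for $v_f$, quoted from [2];
2. a perturbation theorem comparing $v_g$ with $v_f$;
3. for band-limited windows, the joint density method of [4], with eigenvalue asymptotics for the covariance;
4. for general windows, expansions of the inverse and determinant of a $4\times4$ augmented covariance matrix, and estimates of the resulting integrals.

The colored and two-dimensional cases repeat this with heavier calculations.

### 1.4 What is new

The proof below never uses $v_f$, a joint density, or an inverse covariance. Of the four layers, only the off-band bound on $|W_f|$ remains, and it is proved here in full. One argument covers all dimensions, both kinds of window, and both white and colored noise.

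The result is also stronger. Parts (iv) and (v) hold together with probability at least $\Gamma_{2-(n+2)s}^{\,n}$. For $n=1$ this removes the factors $\Gamma_{-2-s}$ and $\Gamma_{-2}$. The additive errors in (ii), (iv) and (v) disappear, and $m\ge n+1$ suffices for every $s$.

The tools are standard. Writing the frequency estimate with a derivative window goes back to Auger and Flandrin [10] and is used in [8]. Lemma 3 follows the Taylor expansion and nonstationary phase arguments of [3, 6, 7]. The new observation is that, once $v_g-\omega_k$ is written as a single quotient, the trivial bound $|f|\le KM$ already gives the claimed accuracy.

## 2. One statement for all cases

Fix $(a,b)$ and put
$$
\sigma^2=\int(1+|\xi|)^2|\hat w(\xi)|^2D(a+\lambda\xi)\,d\xi,\qquad \nu=\mathbb E|W_\eta|^2+|\mathbb EW_\eta^2| .
$$
By (3), $\nu\le2\sigma^2$. For $x>0$ we read $e^{-x/0}$ as $0$.

**Theorem 1.** *Assume the setting of §1.1, with any $\epsilon_1>0$.*

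**(A)** *If $(a,b)\in Z_k$, then $|a|\simeq N_k$. With probability at least*
$$
\Big(1-\exp\big(-cN_k^{2-(n+2)s}\epsilon_1/\sigma^2\big)\Big)^n,
$$
*either $W_g=0$ or*
$$
\Delta_k\lesssim\frac{\theta\delta}{|W_g|}\,(\sqrt\epsilon+\epsilon_1^p).
$$

**(B)** *If $(a,b)$ lies in no $Z_k$ and $\epsilon_1\le1$, then*
$$
\mathbb P(|W_g|\ge\delta)\le e^{-\epsilon_1/\nu}.
$$
*If also $KM\sqrt\epsilon\le2^{m-1}$, then*
$$
\mathbb P(|W_g|\ge\theta\delta)\le e^{-\theta^2\epsilon_1/\nu}.
$$

*Here $C_0$, $c$ and the implied constants depend only on $n,s,M,K,A$.*

## 3. Proof of Theorem 1

**Lemma 2.** *Let $X$ be a centered Gaussian vector in $\mathbb C^d=\mathbb R^{2d}$, and let $\mu$ be the largest eigenvalue of its real covariance matrix. Then for $t>0$,*
$$
\mathbb P(|X|<t)\ge\big(1-e^{-t^2/(2d\mu)}\big)^d .
$$
*Moreover $\mu\le\mathbb E|X|^2$, and $2\mu=\mathbb E|X|^2+|\mathbb EX^2|$ if $d=1$.*

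*Proof.* In principal axes, $|X|^2\le\mu\sum_{j=1}^d(\gamma_{2j-1}^2+\gamma_{2j}^2)$ with independent standard normal $\gamma_i$. The $d$ brackets are independent, and each is less than $t^2/(d\mu)$ with probability $1-e^{-t^2/(2d\mu)}$.

The trace of the covariance is $\mathbb E|X|^2$. For $d=1$, maximize $2\,\mathbb E(\operatorname{Re}zX)^2=\mathbb E|X|^2+\operatorname{Re}(z^2\,\mathbb EX^2)$ over $|z|=1$. ∎

### Inside a band: proof of (A)

On $Z_k$ we have $N/M\le|\omega_k|\le|a|+|a|^s\le2|a|$. For large $C_0$ this forces $|a|^s\le|a|/2$. Hence $|a|\simeq|\omega_k|\simeq N_k$, and by (1),
$$
r:=\lambda/|\omega_k|\simeq N_k^{s-1}\le\epsilon .
$$

Since $\nabla_bw_{ab}=-\lambda(\nabla w)_{ab}-2\pi ia\,w_{ab}$, we have the exact identity
$$
v_g-\omega_k=\lambda\,\frac{\langle g,h_{ab}\rangle}{W_g},\qquad h=\frac{\nabla w}{2\pi i}-u_kw .\tag{4}
$$
Here $|u_k|\le1$ and $\hat h(\xi)=(\xi-u_k)\hat w(\xi)$. Therefore, using (3) for the noise,
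$$
|\langle f,h_{ab}\rangle|\le\|f\|_\infty\|h_{ab}\|_1\le KMA\,\theta,\qquad \mathbb E|\langle\eta,h_{ab}\rangle|^2\le\sigma^2 .
$$

Consider the event $r|\langle\eta,h_{ab}\rangle|<\theta\sqrt{\epsilon_1}$. Since $\theta^2/r^2\simeq N_k^{2-(n+2)s}$, Lemma 2 shows that it has at least the stated probability. On this event, (4) gives
$$
|W_g|\,\Delta_k=r\,|\langle g,h_{ab}\rangle|\lesssim\theta(\epsilon+\sqrt{\epsilon_1})\le\theta\delta\,(\sqrt\epsilon+\epsilon_1^p).
$$
This proves (A). ∎

### Outside the bands: proof of (B)

**Lemma 3.** *For each $j$,*
$$
\theta^{-1}W_{f_j}=\begin{cases}f_j(b)\,\overline{\hat w(u_j)}+O(N_j^{1-2s}),&|a|\ge N_j/(2M),\\[2pt] O(N_j^{s-1}),&|a|<N_j/(2M).\end{cases}
$$

*Proof.* Suppose $|a|\ge N_j/(2M)$. We have
$$
\theta^{-1}W_{f_j}=\int f_j(b+y/\lambda)\,e^{-2\pi ia\cdot y/\lambda}\,\overline{w(y)}\,dy .
$$
By Taylor's theorem,
$$
|f_j(b+z)-f_j(b)e^{2\pi i\omega_j\cdot z}|\le M|z|+\pi M^2N_j|z|^2 .
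$$
Take $z=y/\lambda$. The plane wave contributes $f_j(b)\overline{\hat w(u_j)}$. The remainder contributes $O(\lambda^{-1}+N_j\lambda^{-2})=O(N_j^{1-2s})$.

Now suppose $|a|<N_j/(2M)$. Write $\theta^{-1}W_{f_j}=\int Be^{2\pi i\psi}\,dx$, where
$$
B=\lambda^n\alpha_j(x)\overline{w(\lambda(x-b))},\qquad \psi=N_j\phi_j(x)-a\cdot(x-b).
$$
Everywhere $|\nabla\psi|\ge N_j/(2M)$ and $|\nabla^2\psi|\le MN_j$. So the field $V=\nabla\psi/|\nabla\psi|^2$ satisfies $|V|+|\operatorname{div}V|\lesssim1/N_j$. As $B$ and $\nabla B$ are integrable, one integration by parts gives
$$
\Big|\int Be^{2\pi i\psi}\Big|=\frac1{2\pi}\Big|\int\operatorname{div}(BV)\,e^{2\pi i\psi}\Big|\lesssim\frac{\|B\|_1+\|\nabla B\|_1}{N_j}\lesssim\frac\lambda{N_j}\le N_j^{s-1}.
$$
This proves the lemma. ∎

Outside the bands every $|u_j|>1$, so $|\hat w(u_j)|\le2^{-m}\epsilon$. By (1), the error terms in Lemma 3 sum to at most $\epsilon/2$ when $C_0$ is large. Hence
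$$
|W_f|\le\theta\Big(\frac\epsilon2+2^{-m}KM\epsilon\cdot\mathbf 1_{|a|\ge N/(2M)}\Big).
$$
We always have $\theta\le1$. When the indicator is nonzero, we also have $\theta KM\le\frac12$ for large $C_0$. Thus $|W_f|\le\sqrt\epsilon$. If $KM\sqrt\epsilon\le2^{m-1}$, the same display gives $|W_f|\le\theta\sqrt\epsilon$.

Let $t=1$ or $t=\theta$ accordingly. Then $|W_g|\ge t\delta$ forces
$$
|W_\eta|\ge t\epsilon_1^{1/2-p}\ge t\sqrt{\epsilon_1}.
$$
By Lemma 2 with $d=1$, this has probability at most $e^{-t^2\epsilon_1/\nu}$. This proves (B). ∎

**Remark 4.** The second moment in (2) serves only to give the rate (1). If merely $w,\nabla w\in L^1$, bound the Taylor remainder also by $2M$. Dominated convergence then replaces $O(N_j^{1-2s})$ by a uniform $o(1)$. Theorem 1 still holds, with $N_0$ depending on $w$ and $\epsilon$.

## 4. Deduction of Yang's theorems

**Corollary 5.** *Theorem Y holds, with (H1) and (H2) in the parts indicated. With (H3) as well, so do Theorems 2.7 and 2.8 of [1].*

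*Proof.* Part (i) is the separation hypothesis.

We have $\sigma^2\le4\|w\|_2^2M_a+L_a$. So for white noise, or under (H3),
$$
\sigma^2\lesssim M_a=\epsilon_1^{1+q},\qquad\text{that is,}\qquad \epsilon_1/\sigma^2\gtrsim\epsilon_1^{-q}.
$$

Part (A) now gives (iv) and (v) with probability at least $\Gamma_{2-(n+2)s}^{\,n}$, because $\theta\simeq N_k^{-ns/2}$. This dominates Yang's products, since $\Gamma_\beta\le1$ increases with $\beta$:

- For $n=1$, the exponent $2-3s$ exceeds both $-2-s$ and $-2$.
- For $n=2$, the exponent $2-4s$ exceeds each of $-4s$, $-2-2s$, $-2s$ and $-2$.

Part (B) gives (ii) with probability at least $\Gamma_{-ns}$, and (iii) with probability at least $\Gamma_0$.

It remains to obtain the exact constant $\|w\|_2^{-2}$ in (iii) for white noise. Put $z=a/\lambda$, so $|z|=|a|^{1-s}\ge1$. For $\xi\ne0$, one of $|\xi-z|$ and $|\xi+z|$ exceeds $|z|$. By Parseval's identity and (2),
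$$
\Big|\int w_{ab}^2\Big|=\Big|\int\hat w(\xi-z)\,\hat w(-\xi-z)\,d\xi\Big|\le2\|\hat w\|_1\,\epsilon\,|z|^{-m}.
$$
Hence
$$
\nu=(1+\rho)\,\epsilon_1^{1+q}\|w\|_2^2,\qquad 0\le\rho\lesssim\epsilon|a|^{-m(1-s)} .\tag{5}
$$
For $y\ge0$ we have $e^{-y}-e^{-(1+\rho)y}\le\rho ye^{-y}\le\rho$. Taking $y=\epsilon_1/\nu$ in (B) gives
$$
\mathbb P(|W_g|\ge\delta)\le\exp\big(-\epsilon_1^{-q}\|w\|_2^{-2}\big)+\rho,
$$
which is (iii). ∎

Theorem 1 itself does not need (H3). For an arbitrary bounded spectrum it gives the colored theorems with Yang's thresholds and accuracies. The only change is that $M_a^{-q/(1+q)}$ in the probabilities becomes $M_a^{1/(1+q)}/(M_a+L_a)$.

## 5. The provisos cannot be dropped

This section is not part of the proof. It shows that the printed statements fail without the conditions in §1.2.

Let $w$ be a small multiple of a Gaussian, scaled to be of type $(\epsilon,m)$. Take $b=0$ and the single component $f(x)=Me^{2\pi i\omega\cdot x}$, with $N=|\omega|$ large. Then
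$$
W_f=\theta M\,\hat w\big((\omega-a)/\lambda\big).
$$
The first three examples use $n=1$ and white noise.

**(H2).** Take $\omega=a+2\lambda$, so that $(a,0)\notin Z_1$. Choose $M\ge1$ with $M\hat w(2)\ge3$. As $\epsilon_1\to0$ we have $\delta\le2$ and $W_\eta\to0$ in probability, so $\mathbb P(|W_g|\ge\theta\delta)\to1$. Part (ii) would bound this limit by $O(|a|^{-m(1-s)})$, which is false for large $a$.

**(H1).** Take $M=1$, $\omega=2a$ and $p=\frac12$, so that $\delta\le2$. By (5), the real covariance of $W_\eta$ has eigenvalues $\frac12(1\pm\rho)\epsilon_1^{1+q}\|w\|_2^2$. For large $a$, bounding the density gives
$$
\mathbb P(|W_g|<t\delta)\lesssim t^2\epsilon_1^{-1-q}\qquad(t=\theta\text{ or }t=1).\tag{6}
$$
For fixed large $\epsilon_1$ and $a\to\infty$, parts (ii) and (iii) would give lower bounds of order $t^2\epsilon_1^{-q}$. This contradicts (6).

**Reading $N_k$ as $|a|$.** Keep $M=1$ and $p=\frac12$. Fix $\epsilon_1=1$ and a large $\omega$, and let $a\to\infty$. The bound (6) still holds, so the probability in (ii) tends to $0$. It therefore has no positive lower bound in terms of $N_1$ alone.

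**(H3).** Let $n\in\{1,2\}$ and $M=1$. Let $a$ run through a sequence $a_j$ with $|a_j|=4^j$ and $j$ large. Take real noise with $D=e^{-|a_j|}$ on the balls $|\xi\pm a_j|\le|a_j|^s$, and $D=1$ elsewhere.

Then $M_a=e^{-|a|}$ and $\delta\le2$, and both (H1) and (H2) hold. For $m$ large and $|\omega|\simeq|a|$, every failure probability claimed in Theorems 2.7 and 2.8 is $O(|a|^{-2})$.

Put $h=\nabla w/(2\pi i)$ and $(X,Y)=(W_g,\langle g,h_{ab}\rangle)$. As $j\to\infty$, the mean and pseudo-covariance of this Gaussian vector tend to $0$. By (3) and dominated convergence, its covariance tends to the Gram matrix of $\hat w,\xi_1\hat w,\dots,\xi_n\hat w$ in $L^2(|\xi|>1)$, which is positive definite. So for large $j$ its density is bounded below on $\{|X|\le3,\ |Y|\le2\}$.

For $t=\theta$ or $t=1$, the event
$$
2t\le|X|\le3t,\qquad|Y|\ge1
$$
therefore has probability $\gtrsim t^2\ge|a|^{-ns}$, which is much larger than $|a|^{-2}$. On this event $|W_g|\ge t\delta$.

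- With $\omega=2a$, the point $(a,0)$ is outside the band. This contradicts (ii) and (iii).
- With $\omega=a$, identity (4) gives $\Delta_1\ge|a|^{s-1}/(3t)$. Parts (iv) and (v) claim $\Delta_1\lesssim|a|^{-ns/2}/t$, so they also fail when $s>2/(n+2)$.
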